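# Nonorientable surfaces can have smaller genus in M × I than in M

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every n ≥ 1 we construct a closed hyperbolic rational homology sphere M with H₂(M; ℤ₂) = ℤ₂. Its nonzero class is represented by a smoothly embedded surface of nonorientable genus 6n+2 in M × I, but requires genus at least 8n+2 in M. So the equality of minimal genera that Levine, Ruberman and Strle proved for lens spaces fails in general. We also show that the failure is governed by a parity: in every orientable 3-manifold M, an *even* surface in M × I can be replaced by a surface in M of no larger genus. The proof uses a two-dimensional version of Manturov's mod 2 sum over smoothings.

## 1. Introduction

All manifolds and embeddings are smooth. Homology has ℤ₂ coefficients unless stated otherwise, and b₁ is the mod 2 Betti number. For a closed connected nonorientable surface, b₁ = 2 − χ is its genus.

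Let M be a compact connected oriented 3-manifold and α ∈ H₂(M). Let h_M(α) and h_{M×I}(α) be the least b₁ of a closed connected embedded surface representing α in M and in M × I, respectively. Clearly h_{M×I}(α) ≤ h_M(α).

**Problem.** Does equality always hold?

### Previous results

For integral classes and oriented surfaces, the extra dimension does not lower the Thurston norm. This follows by projecting to M and using Gabai's theorem that the singular and embedded norms agree [G].

That argument fails mod 2. For odd m, the nonzero class in H₂(L(m·2,1)) is carried by a map of ℝP², while an embedded representative needs genus m [BW].

Levine, Ruberman and Strle [LRS] took up the problem for rational homology spheres. They bounded h_{M×I}(α) below by differences of Heegaard Floer correction terms. Using work of Ni and Wu, they deduced equality for all lens spaces. Equality follows in the same way whenever their bound is attained in M, but the bound is not always attained; see [LRS] and [NW]. They also constructed locally flat surfaces that cannot be realized smoothly. More recent work computes the three-dimensional minimum for Seifert and Sol manifolds [D, DW].

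To my knowledge, no smooth example of strict inequality was known.

### New results

**Theorem A.** For every n ≥ 1 there is a closed oriented hyperbolic rational homology sphere Mₙ with H₂(Mₙ) = {0, α} such that:

1. α is represented in Mₙ × I by an embedded connected nonorientable surface of genus 6n+2 and normal Euler number 0;
2. every closed connected nonorientable surface embedded in Mₙ has genus at least 8n+2.

Thus the answer is no, and the gap grows linearly with the genus.

For a closed connected surface F ⊂ M × I, write f: F → M for the projection. Call a loop on F *odd* if it reverses the orientation of F and its image is zero in H₁(M). Call F *even* if it has no odd loop. Equivalently, w₁(F) ∈ f\*H¹(M).

**Theorem B.** Let M be any compact connected oriented 3-manifold. If F ⊂ M × I is a closed connected even surface representing α, then h_M(α) ≤ b₁(F).

For example, the theorem applies whenever H₁(F) → H₁(M) is injective.

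### The method

Manturov [M] studies four-valent diagrams through a parity of crossings, which measures the failure of an alternating ("source–sink") structure. He forms a mod 2 sum of smoothings and keeps the terms as pictures. Unwanted terms cancel in pairs, and a surviving term shows that the diagram has a smoothing of a prescribed kind.

We apply this idea one dimension higher, to the diagram f(F) ⊂ M. Evenness is exactly the condition for an alternating structure on this diagram. In that case a mod 2 count of smoothings produces the surface in Theorem B. For Theorem A we build a diagram in which the alternating structure is obstructed so often that every smoothing loses Euler characteristic.

The colourings in Section 5 are modelled on the canonical generators in the deformations of Khovanov homology due to Lee and Bar-Natan [L, BN], as used by Rasmussen [R]. Linear combinations of surfaces in a 3-manifold appear in this context in [AF]. No result from these papers is needed.

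## 2. Smoothings at a triple point

Let B ⊂ ℝ³ be the unit ball. Consider its three coordinate discs

X = {x = 0}, Y = {y = 0}, Z = {z = 0},

and order them so that **X is over Z, and Z is over Y**.

Their boundaries form a link diagram on ∂B. It has six crossings x^±, y^±, z^±, at the ends of the coordinate axes. It has twelve arcs and eight complementary octants. Call an octant *positive* or *negative* according to the sign of xyz.

At each crossing, one smoothing connects the two adjacent positive octants, and the other connects the two negative ones.

Regard the six crossings as the edges of the complete graph K₄ whose vertices are the positive octants. In this graph:

- the pairs x^±, y^±, z^± are the three pairs of disjoint edges;
- Q = {x^±, y^±} is a 4-cycle;
- the triangles are the sets {x^a, y^b, z^c} with abc = −1, that is, the sets of corners of negative octants.

Record a smoothing of all six crossings by the set G of crossings where the positive octants are connected. The resulting circles bound a neighbourhood of the spanning subgraph G of this planar K₄. Their number k(G) is therefore as follows.

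| size of G | 0 | 1 | 2 | 3, triangle | 3, not a triangle | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|---|
| k(G) | 4 | 3 | 2 | 3 | 1 | 2 | 3 | 4 |

We will use the isometries

ρ(x,y,z) = (z, x, −y), τ(x,y,z) = (−x, y, z).

Both reverse orientation, and both exchange positive and negative octants.

The map ρ sends x^± to y^±, and it sends Z to X and Y to Z. So it carries the over-strand at x^± to the over-strand at y^±. The map τ fixes z^± and preserves each coordinate disc.

**Lemma 1.** Suppose G contains exactly one of x⁺, y⁺ and exactly one of x⁻, y⁻. Put u^± = 1 if z^± ∈ G, and u^± = 0 otherwise. Then

k(G) ≤ 2 + u⁺ − u⁻.

*Proof.* If u⁺ = u⁻, then G has two or four edges, so k(G) = 2. If (u⁺,u⁻) = (1,0), then G has three edges, so k(G) ≤ 3.

Suppose (u⁺,u⁻) = (0,1). The triangles containing z⁻ are {x⁺,y⁺,z⁻} and {x⁻,y⁻,z⁻}. The hypothesis excludes both, so k(G) = 1. ∎

## 3. An example with boundary

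For a closed surface S with components Sᵢ, put χ₋(S) = Σ max(0, −χ(Sᵢ)). Let ‖α‖_M be the minimum of χ₋ over embedded, possibly disconnected, surfaces representing α in M. Compressing a surface along a disc preserves its class and does not increase χ₋. This includes compressions along inessential circles.

### 3.1. Construction

Take copies B₁, …, B₂ₙ of B, with indices mod 2n. On each boundary sphere take small round discs of equal radius about the six crossings. Glue these discs in pairs:

- in every Bᵢ, glue the disc at x⁺ to the disc at y⁺, and the disc at x⁻ to the disc at y⁻, using ρ;
- glue the discs at z⁺ of B₂ᵢ₋₁ and B₂ᵢ, using τ;
- glue the discs at z⁻ of B₂ᵢ and B₂ᵢ₊₁, using τ.

All gluings reverse boundary orientation. After smoothing corners we get an oriented handlebody H containing 6n *gluing discs*. Its core graph Γ has a vertex for each ball and an edge for each gluing disc.

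The 6n coordinate discs are glued along 12n arcs. They form a properly immersed surface F₀ in H with χ(F₀) = −6n. This surface is connected, because ρ joins the three discs in each ball and τ joins consecutive balls. Its boundary C is an embedded 1-manifold in ∂H.

We determine the components of C. Name each arc on ∂Bᵢ by its endpoints. The gluings by ρ join the twelve arcs into four paths

p(a,b) = (z^b x^a)(y^a x^b)(y^b z^{−a}), a, b ∈ {+,−}.

Use primes for the paths in a neighbouring ball. A gluing at z^b joins p(b,b), p′(−b,b), p(−b,b), p′(b,b), in that order. A gluing at z^{−b} joins p(b,b) to p′(b,b).

Hence C has two components C₊ and C₋, where C_b consists of all the paths p(·,b). Each crosses every gluing disc of type z an odd number of times. Therefore

[C₊] = [C₋] ≠ 0 in H₁(H). (1)

Let A_b ⊂ ∂H be an annular neighbourhood of C_b, and put A = A₊ ∪ A₋. Let V_b be the orientable I-bundle over a Möbius band; it is a solid torus. Glue the annulus lying over the boundary of the band to A_b, so that the boundary of the band becomes C_b. Set

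M₀ = H ∪ V₊ ∪ V₋.

Adding the two Möbius bands to F₀ gives a closed connected nonorientable surface F and an immersion f: F → M₀. Since χ(F) = −6n, its genus is 6n+2. Put α = f_\*[F].

**Lemma 2.** The immersion f lifts to an embedding of F in M₀ × I with normal Euler number 0.

*Proof.* All gluings preserve the over/under relation. So we can cover M₀ by open sets U with locally constant functions η_U on f⁻¹(U) that are strictly larger on the upper sheet at every double or triple point.

Choose a subordinate partition of unity {φ_U}, and put η = Σ (φ_U ∘ f) η_U. The strict inequalities persist under convex combination. So (f, η) embeds F in M₀ × ℝ, and we rescale into M₀ × I.

Since f is an immersion, the I-direction is nowhere tangent to this surface. Thus its normal Euler number is 0. ∎

### 3.2. The lower bound

**Proposition 3.** ‖α‖_{M₀} ≥ 8n.

*Proof.* Let S be an embedded representative of α, transverse to A. Compress away the circles of S ∩ A that are inessential in A. The remaining circles are parallel to the cores of A. Their number in each A_b is odd, because a spanning arc of A_b is properly embedded in M₀ and meets f(F) once.

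The curve C_b is homotopically nontrivial in H by (1), and also in V_b. So cutting S along these circles produces no discs. Every piece with boundary therefore has χ ≤ 0.

If A_b contains several circles, cut S along two adjacent ones and close it up with two parallel copies of the annulus between them, one on each side of A_b. This preserves the class. It also preserves χ₋, since the affected components, before and after, are unions of pieces with χ ≤ 0. Repeating, we may assume that S ∩ A = C.

Next compress away all circles of intersection with the gluing discs. Each gluing disc now meets S in two disjoint arcs joining its four points of C. So S determines a smoothing Gᵢ on each ∂Bᵢ.

The gluing maps exchange positive and negative octants. Hence, of two crossings that are glued together, exactly one belongs to the corresponding set Gᵢ. It follows that every Gᵢ satisfies the hypothesis of Lemma 1, and that Σuᵢ⁺ = Σuᵢ⁻ = n. Therefore

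Σ k(Gᵢ) ≤ 4n.

Let S′ be the union of the components of S that meet A. Its part in Bᵢ has no closed components and has k(Gᵢ) boundary circles. So this part has Euler characteristic at most k(Gᵢ). These parts are glued along 12n arcs, and the parts of S′ in V_± have χ ≤ 0. Thus

χ₋(S) ≥ −χ(S′) ≥ 12n − 4n = 8n. ∎

This already answers the problem for manifolds with boundary.

### 3.3. Topology of M₀

**Lemma 4.**

1. H₂(M₀; ℚ) = 0 and H₂(M₀) = ℤ₂.
2. ∂M₀ is connected and has genus 4n+1.
3. M₀ is irreducible and has incompressible boundary.
4. π₁M₀ contains no subgroup isomorphic to ℤ².

*Proof.* (1) With either coefficient field, Mayer–Vietoris identifies H₂(M₀) with the kernel of

H₁(A) → H₁(H) ⊕ H₁(V₊ ⊔ V₋).

The map to the second summand is multiplication by 2. So the kernel vanishes over ℚ. Over ℤ₂ it is generated by [C₊] + [C₋], by equation (1).

(2) The vanishing of H₂(M₀; ℚ) implies that the boundary is connected. Its genus follows from χ(M₀) = χ(Γ) = −4n.

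(3) The handlebodies H and V_± are glued along incompressible annuli, so M₀ is irreducible.

Suppose D is a compressing disc for ∂M₀ that meets A minimally. By the usual innermost circle and outermost arc arguments, D ∩ A consists of spanning arcs of A. If there is such an arc, an outermost subdisc of D lies in H or in some V_b, and its boundary meets C exactly once. This is impossible, because C is zero in H₁(H) and C_b is zero in H₁(V_b).

So ∂D lies in ∂V_b ∖ A or in ∂H ∖ A. The first surface is π₁-injective in V_b. The second has a spine with one trivalent vertex for each octant. This spine immerses in Γ, since the three corners of an octant are distinct crossings. So each component of the second surface is π₁-injective in H. In both cases ∂D is inessential in ∂M₀, a contradiction.

(4) Each arc of C on ∂Bᵢ joins two distinct crossings, and different arcs join different pairs. So every lift of a component of C to the universal cover of H follows a line in the universal cover of Γ. Distinct lifts never share two consecutive edges. A nontrivial element of π₁H has only one axis, so it cannot preserve two distinct lifts.

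Consider the Bass–Serre tree of the splitting of M₀ along A. We have shown that two distinct edges at a vertex of type H have trivial common stabilizer. Hence every segment of length three has trivial pointwise stabilizer.

A subgroup ℤ² cannot fix a vertex, since the vertex groups are free. It would therefore act by translations on a line, with nontrivial kernel. This contradicts the previous paragraph. ∎

## 4. Closing up

We use two operations that preserve the lower bound.

**Lemma 5 (doubling).** Let N be a compact oriented 3-manifold with double DN, and let α ∈ H₂(N). Then ‖α‖_{DN} ≥ ‖α‖_N.

*Proof.* Let S ⊂ DN represent α and be transverse to ∂N. Folding DN onto N sends the two halves of S to properly embedded surfaces S₁, S₂ with the same boundary.

Move S₂ slightly, so that its boundary is parallel to ∂S₁ and it is transverse to S₁. Join the boundaries by annuli and push the result into the interior. This gives an immersion of S in N that represents α. It has no triple points, and each double circle has two preimage circles.

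We remove the double circles of any such immersion without increasing χ₋, by induction on their number. Near a double circle, the image is a bundle of crosses over a circle. The monodromy preserves each of the two arcs of the cross and the orientation of the normal disc. So it is the identity or a half-turn. In either case cut-and-paste along the circle is possible, and it preserves the mod 2 class.

Cut S along all the preimage circles. If no piece is a disc, perform cut-and-paste along every double circle. All affected pieces have χ ≤ 0, so χ₋ is unchanged.

Otherwise, let D be a disc piece. Let γ be the adjacent preimage circle, and let γ′ be the other circle with the same image.

- If γ is two-sided in S, so is γ′. Compress along γ′, using two parallel copies of the image of D.
- If γ is one-sided, its component is a projective plane containing no other preimage circle. Cut-and-paste deletes this component and replaces a Möbius neighbourhood of γ′ by a disc.

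Each operation removes a double circle, preserves the class, and does not increase χ₋. ∎

For the next lemma we use a theorem of Jaco and Sedgwick [JS, §3]. Let E be a compact connected orientable 3-manifold whose boundary is one torus. Then E has a triangulation with one vertex on ∂E, and for any such triangulation only finitely many slopes occur as boundary slopes of embedded normal surfaces.

**Lemma 6 (filling).** Let E be as above and α ∈ H₂(E). For all but finitely many slopes r, the Dehn filling E(r) satisfies ‖α‖_{E(r)} = ‖α‖_E.

*Proof.* Fix such a triangulation, and suppose r is not a normal boundary slope.

Consider the χ₋-minimizing representatives S of α in E(r) that meet the filling solid torus in meridian discs. Choose one with the least number m of discs. Since α comes from E, the number m is even.

Suppose m ≥ 2, and put P = S ∩ E. Arrange that ∂P is normal and meets each boundary edge minimally. Now apply Haken's normalization procedure to P.

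Its interior steps are isotopies, compressions, and deletions of closed components lying in balls. They fix ∂P, preserve the class of S, and do not increase χ₋(S).

The only other possible step is a boundary compression along a subarc of a boundary edge between consecutive points of ∂P. Such an arc crosses an annulus of ∂E ∖ ∂P. Since m ≥ 2, it joins two different components of ∂P. The boundary-compressing disc then guides an isotopy of S that bands two adjacent meridian discs together and pushes them out of the solid torus. This contradicts the choice of m.

So the procedure ends with a normal surface of slope r, contrary to our assumption. Hence m = 0 and S ⊂ E.

The kernel of H₂(E) → H₂(E(r)) is generated by [∂E], which is zero. So S represents α in E, and ‖α‖_E ≤ ‖α‖_{E(r)}. The reverse inequality is clear. ∎

### Proof of Theorem A

Call a closed oriented manifold M = M₀ ∪ W *admissible* if W is connected and ‖α‖_M ≥ 8n. In particular, α ≠ 0 in such a manifold. The double of M₀ is admissible, by Proposition 3 and Lemma 5.

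Let M be admissible, and let K be a knot in the interior of W, with exterior E in M. Then ‖α‖_E ≥ ‖α‖_M. So by Lemma 6, all but finitely many surgeries on K are admissible. We use only admissible surgeries below. Write μ for the meridian of K and ℓ for a longitude.

Over any field there is an exact sequence

H₂(M₀) ≅ H¹(M,W) → H¹(M) → H¹(W). (2)

**Step 1: mod 2 homology.** Suppose dim H¹(M) ≥ 2. By (2) and Lemma 4, some knot K ⊂ W is nonzero in H₁(M). A closed surface meets K an odd number of times, so μ = 0 in H₁(E). Every integral surgery on K therefore has first homology H₁(M)/⟨K⟩. Repeating this, we reach an admissible M with H₂(M) = {0, α}.

From now on we use only the slopes μ + 2jℓ. These leave the mod 2 homology unchanged.

**Step 2: rational homology.** Now dim H₁(M; ℚ) ≤ 1. If the dimension is 1, then (2) and Lemma 4 give a knot K ⊂ W that generates H₁(M; ℚ). Its meridian is zero in H₁(E; ℚ), so any surgery with j ≠ 0 gives a rational homology sphere.

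**Step 3: hyperbolicity.** Myers [My] proved that every compact orientable 3-manifold without boundary spheres contains a *simple* knot. This means that its exterior is irreducible and boundary-irreducible, and that every properly embedded incompressible annulus or torus in the exterior is boundary-parallel.

Choose a simple knot K in W, with exterior W′ in W. Then E = M₀ ∪ W′. By Lemma 4, the surface ∂M₀ is incompressible in E, and E is irreducible and boundary-irreducible.

Put an incompressible torus of E in minimal position with respect to ∂M₀. If it meets ∂M₀, its pieces in W′ are incompressible annuli. These are boundary-parallel, which contradicts minimality. The torus cannot lie in M₀, by Lemma 4. So it lies in W′ and is parallel to ∂E.

The manifold E is not Seifert fibred, because it has nonempty boundary and contains a closed incompressible surface of genus greater than one. By Thurston's hyperbolization and hyperbolic Dehn surgery theorems [T], E is hyperbolic, and so are all but finitely many of its fillings. All fillings but one are rational homology spheres.

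For large j, the filling Mₙ = E(μ + 2jℓ) is therefore an admissible hyperbolic rational homology sphere with H₂(Mₙ) = {0, α}.

Since M₀ ⊂ Mₙ, Lemma 2 gives statement 1. A closed connected nonorientable surface in Mₙ is one-sided, so its class is nonzero and equals α. Its χ₋ is at least 8n, so its genus is at least 8n+2. This is statement 2. ∎

## 5. Even surfaces: proof of Theorem B

After a small isotopy of F, the projection f is generic. Its singularities are double curves, triple points and branch points [CS]. The I-coordinate orders the sheets.

Take a regular neighbourhood N of the singular set in M. It consists of a ball about each *vertex* (triple point or branch point), a tube about each double arc, and a solid torus about each double circle without vertices. Call the tubes and solid tori *edges*.

The surface R = f(F) ∖ int N is embedded. It meets the boundary of each cross-section of an edge in four *flaps*. On the boundary of a vertex ball we see a link diagram. At a triple point it is the diagram of Section 2, in suitable positively oriented coordinates. At a branch point it is a figure-eight curve with one crossing.

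### 5.1. Good states

A *state* s is a choice of one of the two smoothings along each edge. Both choices exist on a solid torus, since its monodromy is the identity or a half-turn. Cap the resulting circles by disjoint discs in the vertex balls. This gives a closed embedded surface S_s ⊂ M. It represents α, because it agrees with f(F) outside N and H₂(N) = 0.

At a crossing of a link diagram on an oriented sphere, the two smoothings have Kauffman's types A and B. Reversing the orientation of the sphere exchanges the types, and so does changing the crossing.

At a triple point, consider the smoothing of each crossing that connects the positive octants. We claim that it has one type at all four crossings of Q, and the other type at z^±. Indeed, the maps −id and ρ both reverse orientation and exchange positive and negative octants. The map −id preserves over/under information. The map ρ preserves it from x^± to y^±, and reverses it from y^± to z^∓. This proves the claim.

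Call the type that this smoothing has at z^± *marked*, and use this convention at all vertices. The marked crossings of a smoothing G at a triple point are then

(G ∩ {z⁺,z⁻}) ∪ (Q ∖ G). (3)

The two ends of a tube are identified by an orientation-reversing map. So **in any state, exactly one end of each tube is marked**.

Call the following ten smoothings at a triple point *good*:

- the four sets consisting of one edge of Q;
- the four triangles;
- the two sets K₄ ∖ {x⁺} and K₄ ∖ {x⁻}.

Each has three circles and three marked crossings.

At a branch point, call the smoothing with two circles good. Call the branch point marked or unmarked according to the type of this smoothing. Let β be the number of unmarked branch points.

A state is *good* if it is good at every vertex. In a good state, half of all tube ends are marked, and so are half of those at each triple point. So there are also exactly β marked branch points. Passing from F to S_s replaces three discs by three at each triple point, and one disc by two at each branch point. Hence every good state satisfies

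χ(S_s) = χ(F) + 2β. (4)

It remains to find a good state with few components.

### 5.2. Colourings and parity

Let Δ ⊂ F be the preimage of the singular set. For a generic loop γ on F,

|γ ∩ Δ| ≡ w₁(F)(γ) + α · f(γ) (mod 2). (5)

To see this, push f(γ) off its own sheet. The resulting loop meets f(F) once for each point of γ ∩ Δ. It meets it once more if γ exchanges the two sides of the sheet. Since M is orientable, this happens exactly when w₁(F)(γ) = 1.

As F is even, (5) gives a class ψ ∈ H¹(M) such that

|γ ∩ Δ| ≡ ψ(f(γ)) (mod 2) for all generic loops γ. (6)

Let M̃ → M be the double cover defined by ψ; it is disconnected if ψ = 0. Fix a point of R and a lift of it. A *colouring* is a lift of R to M̃ that takes this value at the fixed point.

Over a vertex ball, or over a cross-section of an edge, the cover is trivial. There we refer to its two sheets as two colours.

A state s is *compatible* with a colouring if its smoothings join only flaps of equal colour. Equivalently, the colouring extends to a lift of S_s. The extension is unique, since every component of S_s meets R.

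Let Ω be the set of pairs (s, λ) such that:

- s is a good state compatible with the colouring λ;
- at every unmarked branch point, the two discs of S_s have different colours.

**Proposition 7.** The number of elements of Ω is odd.

We first prove the local cancellation that this requires. Colour the twelve arcs at a triple point in any way with two colours. Call a crossing *constant* if its four arcs have the same colour.

**Lemma 8.** Let G be a compatible smoothing with four marked crossings. The number of good smoothings obtained from G by changing one constant crossing from marked to unmarked is even.

*Proof.* By (3), G has equally many edges in Q and in {z⁺,z⁻}. There are three cases.

*Case G = ∅.* There are four circles, joined cyclically by the four crossings of Q. Changing any one of these crossings gives a good smoothing. A crossing is constant exactly when the two circles it joins have the same colour. In a two-coloured 4-cycle, the number of such edges is even.

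In the other two cases G has two circles. A change that gives a good smoothing produces three circles, so it splits one circle in two. The crossing changed is then automatically constant. So we only need to count good neighbours of G.

*Case G = {z^c, q}, with q ∈ Q.* We can remove z^c, or add the unique edge that completes a triangle. There are two good neighbours.

*Case G = K₄ ∖ {q,q′}, with q, q′ ∈ Q.* We can add q or q′, or remove z⁺ or z⁻.

- If {q,q′} = {x⁺,x⁻}, both additions are good and neither removal is.
- If {q,q′} = {y⁺,y⁻}, no change is good.
- If {q,q′} = {x^a,y^b}, adding y^b is good and adding x^a is not. Here G is a triangle with a pendant edge z⁺ or z⁻, and only the removal of that edge is good.

The counts are 2, 0 and 2. ∎

*Proof of Proposition 7.* Fix a colouring λ that has a compatible state. We count the states s with (s, λ) ∈ Ω.

Along any edge, either all four flaps have the same colour, or their colours are 0,0,1,1 in cyclic order. In the first case call the edge *constant*; both smoothings are compatible. In the second case exactly one smoothing is compatible.

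**Colourings with no constant edge.** Such a colouring changes colour along each sheet whenever that sheet crosses a double curve. There is exactly one colouring with this property. To construct it, lift paths in F starting at the fixed point, and switch sheets of M̃ at each crossing of Δ. The result is well defined by (6), and it is unique because F is connected.

This alternating colouring has a unique compatible state. At a branch point, that state has two circles of different colours.

At a triple point, write the colours as ±1. They alternate along each of the three coordinate circles. So there are signs ε₁, ε₂, ε₃ such that the sides of the octant with signs (a,b,c) have colours

ε₁bc, ε₂ac, ε₃ab.

These are all equal exactly when (a,b,c) = ±(ε₁,ε₂,ε₃). The compatible smoothing therefore cuts off these two antipodal octants at all their corners. One octant is positive and the other is negative. So G is the set of corners of the negative one. This is a triangle, and hence is good.

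Thus the alternating colouring contributes exactly one element to Ω.

**Colourings with a constant edge.** If a solid torus is constant, changing its smoothing pairs off the states being counted. So assume that all constant edges are tubes.

Introduce a variable θ_h for each end h of a constant tube, and work in the commutative ring ℤ₂[θ_h]/(θ_h²).

For a vertex v, consider the good compatible smoothings at v. If v is an unmarked branch point, also require the two circles to have different colours. To each such smoothing assign the product of the θ_h over its marked constant crossings. Let z_v be the sum of these monomials. We claim that

(Σ_{h at v} θ_h) z_v = 0. (7)

At a triple point, this is Lemma 8, read one coefficient at a time. At a branch point with a constant crossing h, we have z_v = θ_h if v is marked, and z_v = 0 if v is unmarked. At any other branch point the sum in (7) is empty. This proves the claim.

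For a constant tube e with ends h and h′, put t_e = θ_h + θ_{h′}. Compatible smoothings at the vertices fit together into a state exactly when one end of each constant tube is marked. So the number of states being counted is, mod 2, the coefficient of ∏_h θ_h in

(∏_v z_v)(∏_e t_e).

Put t = Σ_e t_e = Σ_h θ_h, and fix one constant tube e₀. Since t_e² = 0 for every e,

∏_e t_e = t ∏_{e≠e₀} t_e.

By (7), t ∏_v z_v = 0. So the coefficient vanishes, and λ contributes an even number of elements to Ω. ∎

### 5.3. Conclusion

By Proposition 7, some good state s occurs in an odd number of pairs of Ω. Let k be the number of components of S_s.

The lifts of S_s to M̃ form an affine space of dimension k over ℤ₂. The lifts counted by Ω are the solutions of 1+β affine equations: one at the fixed point, and one at each unmarked branch point. The number of solutions is odd, so the solution is unique. This forces k ≤ 1+β. By (4),

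b₁(S_s) = 2k − χ(S_s) ≤ 2(1+β) − χ(F) − 2β = b₁(F).

Finally, join the components of S_s by k−1 tubes. This changes neither the class nor b₁. Hence h_M(α) ≤ b₁(F), which proves Theorem B. ∎

**Corollary 9.** Let Y ⊂ M × I be a closed connected oriented 3-manifold, with projection π: Y → M. If π\*: H¹(M) → H¹(Y) is onto, then h_M(π_\*a) ≤ h_Y(a) for every a ∈ H₂(Y).

*Proof.* For a closed surface F ⊂ Y, the class w₁(F) is the restriction of the Poincaré dual of [F] in Y. By hypothesis this class comes from M. So F is even, and Theorem B applies. ∎
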